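\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Components of sets of Nash equilibria]
{On the number of connected components of sets of Nash equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the largest possible number, $\mu(N,k)$, of connected components
of the set of Nash equilibria of a game with $N$ players and $k+1$ pure
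strategies for each player, with no genericity assumption on the payoffs.
We prove that for all large $N$,
\[
1.07^N\,N!\ \le\ \mu(N,1)\ \le\ e^2\,2^N\,N!,
\]
and that the upper bound holds for the sum of all the Betti numbers. The
previous bounds were $\Omega(N!)$ and $2N^{7N}$. A generic game of this
format has fewer than $e\cdot N!$ equilibria, so generic games are
exponentially far from being extremal. For each fixed $N\ge3$ and growing
$k$, the number of totally mixed components can exceed the
McKelvey--McLennan bound by an exponential factor. For two players, an
$n\times n$ game can have $3^n/(6n^3)$ maximal Nash subsets, against
$O(2.6^n)$ for generic games. The lower bounds are obtained by encoding
mixed strategies as polynomials in one variable.
\end{abstract}

\maketitle

\section{Introduction}

The Nash equilibria of a finite game form a compact semi-algebraic set, and
it is a basic problem to determine how many pieces this set can have.
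We say that a game $\Gamma$ has \emph{format} $(N,k)$ if it has $N\ge2$
players with $k+1\ge2$ pure strategies each, and we write $E(\Gamma)$ for its
set of equilibria in mixed strategies. An equilibrium is \emph{totally mixed}
if it gives positive probability to every pure strategy. We write $\mu(N,k)$
for the maximum number of connected components of $E(\Gamma)$ over all games
of format $(N,k)$, and $\mu^\circ(N,k)$ for the maximum number of components
which consist entirely of totally mixed equilibria. For a topological space
$X$, the sum of the Betti numbers of $X$ over $\Z_2$ is written $b(X)$.

For \emph{generic} games, that is, for payoffs outside a closed set of measure
zero, the equilibria are finite in number and regular \cite{Wilson,Harsanyi}.
The fundamental result on their number is due to McKelvey and McLennan.

\begin{theorem}\cite{MM}\label{the:MM}
Suppose that player $p$ has $k_p+1$ pure strategies, $1\le p\le N$. The maximum
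number of totally mixed equilibria of a generic game equals the number of ways
to assign to each pair $(p,s)$, $1\le s\le k_p$, a player other than $p$, so
that each player $q$ is used $k_q$ times.
\end{theorem}

In particular, this number is at most $(N-1)^{k_1+\cdots+k_N}$. Summing over
all possible supports, as was done by Vidunas, gives a bound on the number of
all equilibria. We will use it in the following form.

\begin{theorem}\cite{MM,Vidunas}\label{the:generic}
A generic game of format $(N,k)$ has at most $(N-1)^{Nk}$ totally mixed
equilibria, and at most
\[
\left(\sum_{m=0}^{k}\binom{k+1}{m+1}(N-1)^m\right)^{N}\le 4N^{Nk}
\]
equilibria in all. If $k=1$, it has at most $\sum_{l=0}^N N!/l!<e\cdot N!$
equilibria.
\end{theorem}

For $k=1$ the order of magnitude $N!$ is attained (see
Example~\ref{eg:derangement}). Hertling and Vuji\'c \cite{HV} constructed
generic games which reach more than half of the last bound, and Kayser,
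Kocutar and Verdonck \cite{KKV} recently showed that the generic maximum for
format $(4,1)$ is $45$.

\subsection{Games with Arbitrary Payoffs}
Many games of interest are not generic. For instance, the strategic form of a
game tree usually has ties among its payoffs. The equilibria of such a game
need not be isolated, and since the work of Kohlberg and Mertens \cite{KM} the
connected components of $E(\Gamma)$ have taken their place as the objects to be
studied. These components can have very complicated topology, as the
universality theorems in \cite{Datta,VV} show. Much less is known about their
number than in the generic case. Vigeral and Viossat gave the following bound.

\begin{theorem}\cite{VV}\label{the:VV}
We have $\mu(N,1)\le 2N^{7N}$.
\end{theorem}

The best lower bounds that we know of come from generic games, and have order
$N!$. In particular, it appears to have been open whether ties among the
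payoffs can produce more components than any generic game of the same format
has equilibria. The obvious way of introducing ties has the opposite effect.

\begin{example}\label{eg:derangement}
Let $k=1$, let $x_q$ be the probability with which player $q$ uses the
strategy labelled $1$, and fix distinct $a_1,\ldots,a_N\in(0,1)$. Following
\cite{MM}, let the advantage of strategy $1$ over strategy $0$ for player $p$
be a product of linear factors, namely
\[
\prod_{q\ne p}(a_p-x_q).
\]
At a totally mixed equilibrium every $a_p$ equals $x_q$ for some $q\ne p$.
Hence these equilibria correspond to the derangements of $N$ objects, and there
are about $N!/e$ of them. If one player is made indifferent, then one equation
disappears, and these points become joined by line segments.
\end{example}

For two players there is a second way of counting. A \emph{Nash subset} of a
two-player game is a product $X\times Y\subset E(\Gamma)$. The maximal Nash
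subsets are finitely many products of polytopes, and they are what an algorithm
for finding all equilibria has to describe (see \cite{Jansen,vS21}). In a
generic game they are just the equilibria, for which the following is known
(see also \cite{ITvS} for non-square games).

\begin{theorem}\cite{Keiding,vS99}\label{the:bimatrix}
A generic $n\times n$ game has $O((27/4)^{n/2})=O(2.6^n)$ equilibria, and can
have $(1+\sqrt2)^{n-o(n)}$ of them.
\end{theorem}

\subsection{Outline of the Method}
We identify a mixed strategy with a monic real polynomial of degree $k$. A
linear functional applied to the product of the polynomials of some of the
players is then an admissible payoff function for any other player. In
Example~\ref{eg:derangement} the functionals are evaluations, and each equation
fixes one root of the product.

We replace the evaluations by a triple of functionals which can be used in two
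ways. It can fix three real roots, as three evaluations would. It can also
confine \emph{four} real roots to a compact set, because outside this set some
of the roots would have to be non-real. We place copies of this triple at widely
separated scales, and make the players indifferent in all remaining respects.
Every admissible way of distributing the roots among the scales then gives its
own component. The freedom to choose which scales receive four roots has no
counterpart in a generic game, and it is the source of the exponential gain.

For the upper bound we express $E(\Gamma)$ as the zero set of a sum of squares
on a polyhedral complex, and count critical points on each cell.

\begin{remark}
Separating scales so that a system splits into independent local systems is the
idea of Viro's patchworking \cite{Viro}, which was extended to complete
intersections by Sturmfels \cite{Sturmfels} and Bihan \cite{Bihan}. We give a
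direct proof of the case that we need. The upper bound adapts the classical
argument of Milnor \cite{Milnor}, with the multi-homogeneous B\'ezout theorem in
place of the ordinary one. See \cite{BR} for general bounds on Betti numbers in
terms of multi-degrees. For two players we use polynomials which are
non-negative on a finite set of integers. This amounts to using cyclic polytopes
and Gale's evenness condition, which von Stengel \cite{vS99} introduced into the
construction of games.
\end{remark}

For $N\ge3$, let $\theta_N$ be the unique positive solution of
\[
\theta^4=(N-1)^3\,\theta+\binom{N-1}{2}^2 .
\]
Our main result is the following.

\begin{theorem}\label{the:main}
\begin{enumerate}
\item[]
\item For all sufficiently large $N$,
\[
1.07^N\,N!\ \le\ \mu^\circ(N,1)\ \le\ \mu(N,1)\ \le\ e^2\,2^N\,N!.
\]
\item For every $N\ge3$ there is $c_N>0$ such that for all $k\ge6$,
\[
c_N\,k^{-N^2}\,\theta_N^{Nk}\ \le\ \mu^\circ(N,k)\ \le\ \mu(N,k)\ \le\
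e\,(2N+2)^{Nk}.
\]
\end{enumerate}
The two upper bounds also hold for $b(E(\Gamma))$, for every game $\Gamma$ of
the given format.
\end{theorem}

Comparing with Theorem~\ref{the:generic}, we obtain the answer to the question
raised above.

\begin{corollary}\label{cor:generic}
The ratio of $\mu(N,k)$ to the maximum number of equilibria of a generic game of
format $(N,k)$ grows exponentially in $N$ when $k=1$, and exponentially in $k$
for each fixed $N\ge17$. For each fixed $N\ge3$, the ratio of $\mu^\circ(N,k)$
to the bound of Theorem~\ref{the:MM} grows exponentially in $k$. In particular,
$\mu^\circ(3,k)\ge8.48^k$ for large $k$, whereas a generic game of format
$(3,k)$ has at most $8^k$ totally mixed equilibria.
\end{corollary}

With two players the totally mixed equilibria form a convex set, so the
hypothesis $N\ge3$ is necessary. Nevertheless, generic games also fail to be
extremal for two players, if one counts maximal Nash subsets.

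\begin{theorem}\label{the:two}
For every $n\ge6$ there is an $n\times n$ game with at least $3^n/(6n^3)$
maximal Nash subsets.
\end{theorem}

Section~\ref{sec:prelim} collects the tools that we use and constructs the
triple of functionals. Theorem~\ref{the:main} and its corollary are proved in
Section~\ref{sec:proof}, and Theorem~\ref{the:two} in Section~\ref{sec:two}.
Section~\ref{sec:open} lists the questions that our results leave open.

\section{Mathematical Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$, and $\R[T]_{\le a}$ for the space of real
polynomials of degree at most $a$. In a game of format $(N,k)$ the pure
strategies of each player are $0,\ldots,k$, and a mixed profile is a point
$x=(x_{p,s})$ of $\Delta^N$, where $\Delta\subset\R^{k+1}$ is the standard
simplex. Let $u_{p,s}(x)$ be the expected payoff to player $p$ from the pure
strategy $s$ when the others play according to $x$, and put
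\[
F_{p,s}=u_{p,s}-u_{p,0},\qquad (p,s)\in[N]\times[k].
\]
The function $F_{p,s}$ is \emph{multi-affine}, that is, affine in the strategy
of each player separately, and it does not depend on the strategy of player $p$.
A profile $x$ is an equilibrium if $u_{p,s}(x)=\max_{s'}u_{p,s'}(x)$ whenever
$x_{p,s}>0$. So the totally mixed equilibria are the common zeros of the
$F_{p,s}$ in the interior of $\Delta^N$.

\begin{lemma}\label{lem:game}
Let $\cA$ be a real affine space of dimension $k$. For
$(p,s)\in[N]\times[k]$, let $f_{p,s}:\cA^N\to\R$ be a multi-affine function which
does not depend on its $p$-th argument, and let $V$ be the set of common zeros
of these functions. If $V$ has $m$ pairwise disjoint non-empty subsets which are
compact and open in $V$, then $\mu^\circ(N,k)\ge m$.
\end{lemma}

\begin{proof}
Identify $\Delta$ affinely with a simplex in $\cA$ which is so large that the
$m$ subsets lie in the interior of $\Delta^N$. At a pure profile, which is a
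vertex of $\Delta^N$, pay player $p$ the value of $f_{p,s}$ if $p$ uses the
strategy $s\ge1$, and $0$ if $p$ uses the strategy $0$. Since $f_{p,s}$ is
multi-affine, $F_{p,s}=f_{p,s}$ on $\Delta^N$. Thus $E(\Gamma)$ and $V$ agree in
the interior of $\Delta^N$. Each of the $m$ subsets is therefore open and closed
in $E(\Gamma)$, and contains a component of $E(\Gamma)$.
\end{proof}

\subsection{Some Results on Critical Points}
We need the following case of the multi-homogeneous B\'ezout theorem.

\begin{theorem}[Multi-homogeneous B\'ezout bound]\label{the:bezout}
Let $m=m_1+\cdots+m_N$. A system of $m$ polynomial equations on
$\R^{m_1}\times\cdots\times\R^{m_N}$, each of degree at most $2$ in each of the
$N$ blocks of variables, has at most $2^m\,m!/(m_1!\cdots m_N!)$ non-singular
solutions.
\end{theorem}

\begin{proof}
See \cite{MS}.
\end{proof}

We also need the Morse inequality for stratified spaces. If $x$ is a critical
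point of a function $f$ on a stratum, the \emph{lower half-link} $\ell^-_x$ is
the intersection of a small normal slice to the stratum at $x$ with a level set
of $f$ slightly below $f(x)$.

\begin{theorem}[Stratified Morse inequality]\label{the:morse}
Let $X\subset\R^n$ be a closed set with a finite semi-algebraic Whitney
stratification, and let $f$ be a polynomial which is proper and bounded below on
$X$. Suppose that every critical point $x$ of $f$ on a stratum is
non-degenerate, and that $df(x)$ annihilates no limit at $x$ of tangent spaces
to another stratum. Then the homotopy type of $\ell_x^-$ depends only on $df(x)$,
and for every non-critical value $c$,
\[
b(X\cap\{f\le c\})\le\sum_x\dim H_*(\mathrm{cone}(\ell_x^-),\ell_x^-;\Z_2),
\]
where $x$ runs over the critical points.
\end{theorem}

\begin{proof}
See \cite{GM}, Part I, Chapters 3 and 7.
\end{proof}

We apply this to the $N$-th power of the set
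\[
\cB=\{(x,w)\in\Delta\times\R^{k+1}\mid w_s\ge0\text{ and }x_sw_s=0
\text{ for }0\le s\le k\}.
\]
A \emph{cell} of $\cB^N$ is a non-empty set obtained by prescribing, for each
$p\in[N]$ and $0\le s\le k$, one of the three conditions $x_{p,s}>0$,
$w_{p,s}>0$, and $x_{p,s}=w_{p,s}=0$. The cells are the relatively open faces of
a polyhedral complex, so they form a Whitney stratification.

\begin{proposition}\label{prop:morse}
Let $f$ be a polynomial which is proper and bounded below on $\cB^N$. Suppose
that, for every cell $\sigma$, the critical points of $f$ on the affine hull of
$\sigma$ are non-degenerate and avoid the relative boundary of $\sigma$. Then for
every non-critical value $c$, the number $b(\cB^N\cap\{f\le c\})$ is at most the
total number of critical points of $f$ on the cells.
\end{proposition}

\begin{proof}
The hypotheses of Theorem~\ref{the:morse} hold. Consider a critical point on a
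cell $\sigma$, and let $I$ be the set of pairs $(p,s)$ with $x_{p,s}=w_{p,s}=0$
on $\sigma$. Near this point a normal slice is a product, indexed by $I$, of
unions of two rays. So it is a cone over the join of $|I|$ two-point sets. By the
assumption on boundaries, $df$ is non-zero along each of the rays. Replacing $f$
by its linear part, we see that the lower half-link is homotopy equivalent to the
subcomplex of the join spanned by the rays on which $df$ is negative. This is a
join of sets with at most two points, and so it is empty, contractible, or a
sphere. Hence each term of the sum in Theorem~\ref{the:morse} is at most $1$.
\end{proof}

\subsection{Three Linear Conditions on a Polynomial}
Let
\[
R(T)=1-11T+11T^2-T^3=(1-T)(1-10T+T^2),
\]
and let $W\subset\R[T]$ be the span of the polynomials
\[
R_t(T)=T^t\,R((-1)^tT),\qquad t\ge0.
\]
Since $\deg R_t=t+3$, we have $\R[T]=W\oplus\R[T]_{\le2}$. Let
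\[
\Lambda:\R[T]\to\R[T]_{\le2}\cong\R^3
\]
be the projection with kernel $W$. The lowest term of $R_t$ is $T^t$ and the
highest is $\pm T^{t+3}$. By looking at the extreme terms of a linear combination
of the $R_j$, we get
\begin{equation}\label{eq:window}
W\cap T^t\,\R[T]_{\le a}=\mathrm{span}\{R_j\mid t\le j\le t+a-3\}.
\end{equation}
For $t\ge0$ and $a\in\{3,4\}$, define $\psi_{t,a}:\R^a\to\R^3$ by
\[
\psi_{t,a}(r_1,\ldots,r_a)=\Lambda\bigl(T^t(T-r_1)\cdots(T-r_a)\bigr).
\]

\begin{lemma}\label{lem:local}
There is a constant $K>1$ such that, for every $t\ge0$ and $a\in\{3,4\}$, there
is a product of open intervals $U_{t,a}=I_1\times\cdots\times I_a$ with the
following properties.
\begin{enumerate}
\item Each $I_i$ is contained in $\{r\in\R\mid K^{-1}<|r|<K\}$.
\item If $a=3$, the intervals are pairwise disjoint. If $a=4$, then $I_1=I_2$
consists of positive numbers and $I_3=I_4$ of negative numbers.
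\item The map $\psi_{t,a}$ has no zero on the boundary of $U_{t,a}$.
\item The map $\psi_{t,a}$ has a zero in $U_{t,a}$ at which its differential is
surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
We first note that the differential of $\psi_{t,a}$ is surjective at every point
with distinct coordinates. Indeed, at such a point the partial derivatives of
$\prod_i(T-r_i)$ with respect to the $r_i$ span $\R[T]_{\le a-1}$, and by
\eqref{eq:window} the map $\Lambda$ is injective on the three-dimensional space
$T^t\R[T]_{\le2}$.

Let $a=3$. By \eqref{eq:window}, the zeros of $\psi_{t,3}$ are the orderings of
the roots of $R((-1)^tT)$. Up to the common sign $(-1)^t$, these roots are $1$
and $5\pm2\sqrt6$. We take for $I_1,I_2,I_3$ small intervals around them, with
disjoint closures not containing $0$, and depending only on the parity of $t$.

Let $a=4$. By \eqref{eq:window}, $\psi_{t,4}(r)=0$ if and only if
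$\prod_i(T-r_i)=h_\nu((-1)^tT)$ for some $\nu\in\R$, where
\begin{align*}
h_\nu(T)&=T\,R(-T)+\nu R(T)\\
&=T^4+(11-\nu)T^3+11(1+\nu)T^2+(1-11\nu)T+\nu .
\end{align*}
Suppose that $r$ is a zero in the open orthant $r_1,r_2>0>r_3,r_4$. Then
$\nu=r_1r_2r_3r_4>0$, and $h_\nu$ has real roots of both signs. If
$0<\nu\le1/11$, all coefficients of $h_\nu(T)$ are non-negative, and there is no
positive root. If $\nu\ge11$, all coefficients of $h_\nu(-T)$ are non-negative,
and there is no negative root. Therefore $1/11<\nu<11$. It follows that the
$|r_i|$ are bounded above by an absolute constant. Since their product exceeds
$1/11$, they are also bounded away from $0$. So for large $K$ all zeros in the
orthant lie in
\[
U_{t,4}=(K^{-1},K)^2\times(-K,-K^{-1})^2 .
\]
The closure of this box lies in the orthant, which gives (3). Finally,
\[
h_1(T)=(T^2+4T-1)(T^2+6T-1)
\]
has four distinct real roots, two of each sign, which gives (4).
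\end{proof}

We close this section with an elementary count. For $\alpha,\beta>0$, let
$\phi_n(\alpha,\beta)$ be the total weight of all sequences of $3$'s and $4$'s
with sum $n$, where a sequence with $i$ terms equal to $3$ and $j$ terms equal to
$4$ has weight $\alpha^i\beta^j$.

\begin{lemma}\label{lem:count}
Let $\theta$ be the positive solution of $\theta^4=\alpha\theta+\beta$. There is
$c>0$ such that $\phi_n(\alpha,\beta)\ge c\,\theta^n$ for all $n\ge6$.
\end{lemma}

\begin{proof}
The numbers $\phi_6,\ldots,\phi_9$ are positive, so some $c$ works for
$6\le n\le9$. Now use induction and the recurrence
$\phi_n=\alpha\phi_{n-3}+\beta\phi_{n-4}$.
\end{proof}

\section{Proof of Theorem~\ref{the:main}}\label{sec:proof}

We begin with the lower bounds. Fix a format $(N,k)$.

\begin{definition}
A \emph{schedule} is a sequence $O_1,\ldots,O_J$ of subsets of $[N]$ for which
there exist pairwise disjoint three-element sets
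$A_g\subset O_g\times[k]$, $1\le g\le J$.

A \emph{block} is either a triple $(p_1,p_2,p_3)$ of players, or a quadruple
$(p_1,p_2,p_3,p_4)$ of players with $p_1<p_2$ and $p_3<p_4$. Apart from these two
inequalities, repetitions are allowed.

A \emph{pattern} for a schedule is a sequence of blocks
$(p_{g,1},\ldots,p_{g,a_g})$, $1\le g\le J$, such that $p_{g,i}\notin O_g$ for all
$g$ and $i$, and each player occurs exactly $k$ times among the $p_{g,i}$.
\end{definition}

The set $O_g$ consists of the players whose payoffs supply the three equations at
the $g$-th scale. A pattern records which players have a root at that scale.

Fix a schedule and a real number $\tau>K^2$, where $K$ is as in
Lemma~\ref{lem:local}. Let $\cA$ be the affine space of monic real polynomials of
degree $k$. For $z=(z_1,\ldots,z_N)\in\cA^N$ and $1\le g\le J$, put
\[
\Phi_g(z)=\Lambda\Bigl(\prod_{p\notin O_g}z_p(\tau^gT)\Bigr)\in\R^3,
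\]
and let
\[
V_\tau=\{z\in\cA^N\mid \Phi_1(z)=\cdots=\Phi_J(z)=0\}.
\]

To each pattern $\pi$ we attach a subset of $\cA^N$ as follows. Let $t_g$ be the
number of pairs $(h,i)$ with $h<g$ and $p_{h,i}\notin O_g$. Since
$\sum_ga_g=Nk$, the product
\[
U_\pi=U_{t_1,a_1}\times\cdots\times U_{t_J,a_J}
\]
is an open box in $\R^{Nk}$, whose coordinates we call $r_{g,i}$. Define
$\zeta_\pi:U_\pi\to\cA^N$ by
\[
\zeta_\pi(r)_p=\prod_{(g,i):\ p_{g,i}=p}(T-\tau^gr_{g,i}),
\]
and let $\Omega_\pi=\zeta_\pi(U_\pi)$.

\begin{lemma}\label{lem:charts}
The sets $\Omega_\pi$ are open in $\cA^N$ and pairwise disjoint.
\end{lemma}

\begin{proof}
The modulus of the root $\tau^gr_{g,i}$ lies in $(\tau^g/K,\tau^gK)$, and these
intervals are disjoint for distinct $g$. Two roots of $\zeta_\pi(r)_p$ with the
same index $g$ are distinct by Lemma~\ref{lem:local}~(2): they lie in disjoint
intervals if $a_g=3$, and they have opposite signs if $a_g=4$. So every
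$\zeta_\pi(r)_p$ has $k$ distinct real roots. Hence $\zeta_\pi$ is a local
diffeomorphism, and $\Omega_\pi$ is open.

We show that a point $z\in\Omega_\pi$ determines $\pi$. The moduli of the roots
determine how often each player occurs in each block, and so they determine all
$a_g$ and $t_g$. If $a_g=3$, then $p_{g,i}$ is the unique player $p$ for which
$z_p$ has a root in $\tau^gI_i$, where $I_i$ is the $i$-th factor of $U_{t_g,3}$.
If $a_g=4$, then $p_{g,1}<p_{g,2}$ are the two players with a positive root at
the $g$-th scale, and $p_{g,3}<p_{g,4}$ are the two with a negative one.
\end{proof}

\begin{lemma}\label{lem:compact}
For every pattern $\pi$ and all sufficiently large $\tau$, the set
$V_\tau\cap\Omega_\pi$ is non-empty and compact.
\end{lemma}

\begin{proof}
For $z=\zeta_\pi(r)$ we have
\[
\prod_{p\notin O_g}z_p(\tau^gT)
=\prod_{(h,i):\ p_{h,i}\notin O_g}(\tau^gT-\tau^hr_{h,i}).
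\]
All pairs with $h=g$ occur in this product. Divide the factor indexed by $(h,i)$
by $\tau^g$ if $h\le g$, and by $-\tau^hr_{h,i}$ if $h>g$. With $\eps=1/\tau$, we
find that $\Phi_g(\zeta_\pi(r))$ is a non-zero multiple of
\[
\Psi_g(r,\eps)=\Lambda\Biggl(\ 
\prod_{\substack{h<g\\ p_{h,i}\notin O_g}}\bigl(T-\eps^{g-h}r_{h,i}\bigr)\
\prod_{i=1}^{a_g}\bigl(T-r_{g,i}\bigr)
\prod_{\substack{h>g\\ p_{h,i}\notin O_g}}
\Bigl(1-\frac{\eps^{h-g}\,T}{r_{h,i}}\Bigr)\Biggr).
\]
The map $\Psi=(\Psi_1,\ldots,\Psi_J)$ is smooth on a neighborhood of
$\overline{U_\pi}\times\R$, and
\[
\Psi_g(r,0)=\psi_{t_g,a_g}(r_{g,1},\ldots,r_{g,a_g}).
\]
Thus $\Psi(\cdot,0)$ is a product of the maps considered in
Lemma~\ref{lem:local}.

By part (4) of that lemma, $\Psi(\cdot,0)$ has a zero in $U_\pi$ at which it is a
submersion. By the implicit function theorem, $\Psi(\cdot,\eps)$ has a zero in
$U_\pi$ for all small $\eps$. By part (3), $\Psi(\cdot,0)$ has no zero on the
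compact set $\partial U_\pi$, and the same is true of $\Psi(\cdot,\eps)$ for small
$\eps$. So the zeros of $\Psi(\cdot,\eps)$ in $U_\pi$ form a non-empty compact
set. Its image under $\zeta_\pi$ is $V_\tau\cap\Omega_\pi$.
\end{proof}

\begin{proposition}\label{prop:patterns}
For every schedule, $\mu^\circ(N,k)$ is at least the number of patterns.
\end{proposition}

\begin{proof}
There are finitely many patterns, so we can choose one $\tau$ for which
Lemma~\ref{lem:compact} applies to all of them. The three coordinates of $\Phi_g$
are multi-affine, and they do not depend on $z_p$ for $p\in O_g$. Take them as the
functions $f_{p,s}$ with $(p,s)\in A_g$, and put $f_{p,s}=0$ for all pairs outside
$A_1\cup\cdots\cup A_J$. The set of common zeros is $V_\tau$. By
Lemmas~\ref{lem:charts} and~\ref{lem:compact}, the sets $V_\tau\cap\Omega_\pi$
satisfy the hypothesis of Lemma~\ref{lem:game}.
\end{proof}

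Next we count patterns in the two cases of the theorem.

\begin{proposition}\label{prop:binary}
Let $\lambda$ be the positive solution of $\lambda^4=\lambda+1/4$. There is $c>0$
such that for all $N\ge14$,
\[
\mu^\circ(N,1)\ge c\,\lambda^N N!/N .
\]
\end{proposition}

\begin{proof}
Let $N=3J+j$ with $0\le j\le J$, and consider the schedule
$O_g=\{3g-2,3g-1,3g\}$, $1\le g\le J$. There are $\binom Jj$ ways to choose lengths
$a_g\in\{3,4\}$ with sum $N$. Fix one of them, and call the $N$ pairs $(g,i)$ with
$i\le a_g$ \emph{positions}. A player is \emph{allowed} at $(g,i)$ if that player
is not in $O_g$. Each position excludes three players, and each player is excluded
from at most four positions.

Number the positions from $1$ to $N$. Let $n_l$ be the number of bijections from
positions to players which put allowed players at the first $l$ positions, so that
$n_0=N!$. Consider a bijection which is counted by $n_{l-1}$ but not by $n_l$.
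There are at least $N-7$ positions $l'$ such that exchanging the players at $l$
and $l'$ leaves allowed players at both. Each such exchange gives a bijection
counted by $n_l$. The original bijection is determined by the new one together
with the player originally at $l$, for whom there are three possibilities. Hence
$(N-7)(n_{l-1}-n_l)\le3n_l$, and
\[
n_N\ge\Bigl(1+\frac3{N-7}\Bigr)^{-N}N!\ \ge\ e^{-6}N! .
\]
Imposing the two inequalities in each block of length $4$ divides this number by
$4^j$. So the schedule has at least $e^{-6}N!\binom Jj4^{-j}$ patterns.

There are at most $N$ choices of $(J,j)$, and the sum of $\binom Jj4^{-j}$ over
these choices is $\phi_N(1,1/4)$. We take the choice with the largest term, and
apply Lemma~\ref{lem:count} and Proposition~\ref{prop:patterns}.
\end{proof}

\begin{proposition}\label{prop:fixed}
For every $N\ge3$ there is $c_N>0$ such that for all $k\ge6$,
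\[
\mu^\circ(N,k)\ge c_N\,k^{-N^2}\theta_N^{Nk}.
\]
\end{proposition}

\begin{proof}
We read the names of the players modulo $N$. A \emph{$p$-word} is a sequence of
blocks of total length $k$ in which the player $p$ does not occur. Its \emph{type}
is $(J_0;v_1,\ldots,v_{N-1})$, where $J_0$ is the number of blocks and $v_d$ is the
number of occurrences of the player $p+d$. A block of length $4$ is the same thing
as an ordered pair of two-element sets of players. Hence the number of $p$-words
of a given type does not depend on $p$, and the number of all $p$-words is
\[
\phi=\phi_k\Bigl((N-1)^3,\tbinom{N-1}{2}^2\Bigr).
\]
There are at most $(k+1)^N$ types. Fix a type $(J_0;v)$ which is shared by at least
$\phi/(k+1)^N$ of the $p$-words.

Since $3J_0\le k$, the sequence consisting of $J_0$ copies of $\{1\}$, followed by
$J_0$ copies of $\{2\}$, and so on, is a schedule. Choose a $p$-word of type
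$(J_0;v)$ for each $p$, and concatenate these words. In the resulting sequence each
player occurs $v_1+\cdots+v_{N-1}=k$ times, so it is a pattern. This gives at least
$\phi^N/(k+1)^{N^2}$ patterns, and we conclude by Lemma~\ref{lem:count} and
Proposition~\ref{prop:patterns}.
\end{proof}

We turn to the upper bound.

\begin{proposition}\label{prop:upper}
For every game $\Gamma$ of format $(N,k)$,
\[
b(E(\Gamma))\le 2^{Nk}\sum_{0\le m_1,\ldots,m_N\le k}
\frac{(m_1+\cdots+m_N)!}{m_1!\cdots m_N!}\ \prod_{p=1}^N\binom{k+1}{m_p+1}.
\]
\end{proposition}

\begin{proof}
Consider the polynomial
\[
H(x,w)=\sum_{p=1}^N\sum_{s=1}^k\bigl(F_{p,s}(x)+w_{p,s}-w_{p,0}\bigr)^2,
\]
and let $Z$ be its zero set in $\cB^N$. A point of $\cB^N$ lies in $Z$ if and only
if, for each $p$, the number $u_{p,s}(x)+w_{p,s}$ is independent of $s$. Since
$w_{p,s}$ is non-negative and vanishes when $x_{p,s}>0$, this holds exactly when
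$x\in E(\Gamma)$ and $w_{p,s}=\max_{s'}u_{p,s'}(x)-u_{p,s}(x)$. So $Z$ is
homeomorphic to $E(\Gamma)$.

At every point of $\cB^N$, and for every $p$, at least one of the $w_{p,s}$
vanishes. Therefore $H\ge c_1|w|^2-c_2$ on $\cB^N$, for some constants $c_1,c_2>0$.
In particular $H$ is proper on $\cB^N$. Being compact and semi-algebraic, $Z$ is a
neighborhood retract, and so it is a retract of $\cB^N\cap\{H\le\delta\}$ for some
$\delta>0$. Choose $\eta\in(0,1)$ with $3\eta\le(1-\eta)\delta$.

Let $f=H+\ell$, where $\ell$ is a linear form so small that $|\ell|\le\eta(1+H)$ on
$\cB^N$. Then $f$ is proper and bounded below on $\cB^N$. Almost every such $\ell$
also satisfies the remaining hypothesis of Proposition~\ref{prop:morse}. This
follows from Sard's theorem, applied to the gradient of $H$ on the affine hull of
each cell $\sigma$, and from the fact that this gradient maps the boundary of
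$\sigma$ to a set of measure zero. For a non-critical value $c\in[\eta,2\eta]$ we
have
\[
Z\ \subset\ \cB^N\cap\{f\le c\}\ \subset\ \cB^N\cap\{H\le\delta\}.
\]
So $Z$ is a retract of the middle set, and by Proposition~\ref{prop:morse} the
number $b(Z)$ is at most the number of critical points of $f$ on the cells.

Let $\sigma$ be a cell on which the strategy of player $p$ has $m_p+1$ positive
coordinates, and put $m=\sum_pm_p$. On the affine hull of $\sigma$ we use affine
coordinates $\xi\in\prod_p\R^{m_p}$ for $x$, together with the vector $\omega$ of
those $w_{p,s}$ which are positive on $\sigma$. Then
\[
f=|F(\xi)+L\omega|^2+\ell_1(\xi)+\ell_2(\omega),
\]
where $F=(F_{p,s})$, the functions $\ell_1,\ell_2$ are affine, and $L$ is a constant
linear map. The map $L$ is injective, because for each $p$ some $w_{p,s}$ vanishes
on $\sigma$. The equations $\partial f/\partial\omega=0$ therefore express $\omega$
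as an affine function of $F(\xi)$. Substituting this into $f$ gives a polynomial in
$\xi$ of degree at most $2$ in each block. Its non-degenerate critical points
correspond bijectively to those of $f$, since its Hessian is a Schur complement of
the Hessian of $f$. By Theorem~\ref{the:bezout}, there are at most
$2^m\,m!/(m_1!\cdots m_N!)$ of them.

Finally, the number of cells with given $m_1,\ldots,m_N$ is
$2^{Nk-m}\prod_p\binom{k+1}{m_p+1}$. Summation gives the claim.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{the:main}]
Since $1.07^4<1.07+1/4$, we have $\lambda>1.07$. So the lower bounds follow from
Propositions~\ref{prop:binary} and~\ref{prop:fixed}.

For $k=1$, we group the terms in Proposition~\ref{prop:upper} according to the
number $l$ of indices with $m_p=0$. This gives
\[
b(E(\Gamma))\le2^N\sum_{l=0}^N\binom Nl2^l(N-l)!
=2^NN!\sum_{l=0}^N\frac{2^l}{l!}\le e^2\,2^NN! .
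\]
For general $k$, we bound the multinomial coefficient by $N^{m_1+\cdots+m_N}$, and
obtain
\[
b(E(\Gamma))\le2^{Nk}\left(\sum_{m=0}^k\binom{k+1}{m+1}N^m\right)^N
\le2^{Nk}\left(\frac{(N+1)^{k+1}}{N}\right)^N\le e\,(2N+2)^{Nk}.
\]
The number of components of $E(\Gamma)$ is at most $b(E(\Gamma))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
The case $k=1$ is immediate from Theorems~\ref{the:generic} and~\ref{the:main}.
Now fix $N\ge3$ and put $M=N-1$. A positive number $y$ is smaller than $\theta_N$
if and only if $y^4<M^3y+\binom M2^2$. This holds for $y=M$, which proves the
statement on $\mu^\circ(N,k)$. For $N=3$ it holds for $y=2.04$, and
$2.04^3>8.48$. For $y=N$ the inequality reads
\[
(M+1)(3M^2+3M+1)<\tfrac14M^2(M-1)^2 .
\]
For $M=16$ this is $13889<14400$. After division by $M^3$, the left side is
decreasing and the right side is increasing in $M$. So $\theta_N>N$ for all
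$N\ge17$.
\end{proof}

\section{Proof of Theorem~\ref{the:two}}\label{sec:two}

Let $n\ge6$ and $h=\lfloor(n-1)/2\rfloor$. Since
$\sum_{r=1}^h2^{r-1}\binom{h-1}{r-1}=3^{h-1}$, we can fix $r\in[h]$ with
\begin{equation}\label{eq:r}
2^{r-1}\binom{h-1}{r-1}\ge\frac{3^{h-1}}h .
\end{equation}
Put $L=4h-r$, and note that $n\le L\le2n-2$.

We define an $n\times n$ game whose rows are labelled $1,\ldots,n$ and whose columns
are labelled $L-n+1,\ldots,L$. Given mixed strategies $x$ and $y$, let
$P_x,Q_y\in\R[T]_{\le n-1}$ be the polynomials with $P_x(i)=x_i$ for every row $i$
and $Q_y(j)=y_j$ for every column $j$. Against $y$, the row $n$ earns $0$, and every
other row $i$ earns $-Q_y(i)$. Against $x$, the column $L-n+1$ earns $0$, and every
other column $j$ earns $-P_x(j)$. These payoffs are linear in the strategy of the
opponent, so they define a game.

Call a non-empty proper subset $S\subset[L]$ \emph{admissible} if there are
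$P,Q\in\R[T]_{\le n-1}$, both non-negative on $[L]$, such that the zero set of $P$
in $[L]$ is $[L]\setminus S$ and that of $Q$ is $S$. Neither polynomial can vanish
at $n$ points. So after scaling we have $P=P_{x^S}$ and $Q=Q_{y^S}$ for some mixed
strategies $x^S$ and $y^S$.

\begin{lemma}\label{lem:subsets}
The number of maximal Nash subsets of this game is at least the number of
admissible sets.
\end{lemma}

\begin{proof}
Against $y^S$ no row earns more than $0$, and the rows used by $x^S$ lie in $S$ and
earn $0$. The same argument applies to the columns. So $(x^S,y^S)$ is an
equilibrium, and it lies in some maximal Nash subset.

Let $S\ne S'$ be admissible, and suppose without loss of generality that there is
$i\in S\setminus S'$. Then $P_{x^S}(i)>0$ and $Q_{y^{S'}}(i)>0$. If $i<n$, the row
$i$ is used by $x^S$ and earns less than the row $n$ against $y^{S'}$. If $i\ge n$,
then $i\ge L-n+2$, and the column $i$ is used by $y^{S'}$ and earns less than the
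column $L-n+1$ against $x^S$. In both cases $(x^S,y^{S'})$ is not an equilibrium.
Hence no Nash subset contains both $(x^S,y^S)$ and $(x^{S'},y^{S'})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:two}]
Choose positive integers $d_1,\ldots,d_{2r}$ such that those with odd index have sum
$h$ and those with even index have sum $h$. Also choose
$e_1,\ldots,e_{2r}\in\{0,1\}$ with sum $r$. Cut $[L]$ into consecutive intervals of
lengths $2d_1-e_1,\ldots,2d_{2r}-e_{2r}$, and let $S$ be the union of the intervals
with odd index. Distinct choices give distinct sets $S$.

An interval of length $2d$ or $2d-1$ is the zero set of a product of $d$ quadratic
polynomials of the form $(T-i)(T-i-1)$ or $(T-i)^2$, with $i\in\Z$. Each of these is
non-negative on $\Z$. Multiplying over the intervals with even index, and over those
with odd index, gives polynomials $P$ and $Q$ of degree $2h\le n-1$. So $S$ is
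admissible. By \eqref{eq:r}, and since $n-2\le2h\le n-1$, the number of sets obtained
is
\[
\binom{2r}{r}\binom{h-1}{r-1}^2
\ge\frac{4^r}{2r+1}\binom{h-1}{r-1}^2
\ge\frac{4\cdot9^{h-1}}{(2h+1)h^2}
\ge\frac{16\cdot3^{n-4}}{n^3}\ge\frac{3^n}{6n^3}.
\]
The theorem follows from Lemma~\ref{lem:subsets}.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}

We have shown that the maximum number of equilibrium components of an $N$-player game
with two strategies for each player is $2^{\Theta(N)}N!$, while for generic games it
is $\Theta(N!)$. We have not determined the base of the exponential factor. Our
bounds place it between $1.07$ and $2$, and there is no reason to expect the first of
these to be sharp: a larger system of functionals, able to confine more roots per
equation, may well improve it. We also do not know whether the bound $e^22^NN!$ is
sharp, up to a subexponential factor, for the sum of the Betti numbers.

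For $3\le N\le16$ and large $k$, our components outnumber the totally mixed equilibria
of a generic game, but we have not proved that they outnumber all of its equilibria.
For $N=2$ it remains open whether a game can have more components than the generic
maximum, and the exact growth rate of the number of maximal Nash subsets is also
unknown.

Finally, the components that we construct have positive dimension. It would be
interesting to know whether the number of \emph{isolated} equilibria of a game of
format $(N,1)$ can exceed $N!$ by an exponential factor. Our method does not decide
this, since Lemma~\ref{lem:compact} relies on the stability of the local solution sets
under perturbation, and an isolated real zero of an underdetermined system need not be
stable.

\end{document}
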